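\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{conji}{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\Qbar}{\overline{\BQ}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MHS}{MHS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cl}{cl}
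\DeclareMathOperator{\lcm}{lcm}

\title[Extensions for Hecke characters and modular curves]{Extensions of Hodge structures for Hecke characters and CM points on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G40, 14C30; Secondary: 11F67, 11J72}
\keywords{Hecke characters, mixed Hodge structures, Eichler integrals}

\begin{document}

\begin{abstract}
Let $\phi$ be an algebraic Hecke character of a quadratic imaginary field, with Hodge structure $H_\phi$. For certain $\phi$ of weight $-3$ and sign $-1$, Bajpai and Cavicchi obtained from the Eisenstein cohomology of Picard surfaces an extension of $\one$ by $H_\phi(-1)$ of geometric origin. They left its non-triviality open.

We give a short proof of their existence theorem, using a theta series and a CM point on a modular curve. The class of the resulting extension is given by a value of an Eichler integral.

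This formula also allows us to show, by Siegel's method, that the extension can be chosen non-trivial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Let $A$ be an elliptic curve over a number field and $P\neq O$ an algebraic point on it. The homology of $A$ relative to $\{O,P\}$ is an extension of the unit Hodge structure $\one$ by $H_1(A)$, which splits exactly when $P$ is torsion. The conjecture of Birch and Swinnerton-Dyer thus predicts that a central zero of the $L$-function of $A$ comes with a non-trivial extension arising from geometry. The Bloch-Beilinson conjectures predict the same for other motives of odd weight.

Let now $\phi$ be an algebraic Hecke character of a quadratic imaginary field $F$, let $H_\phi$ be its Hodge structure, and put $\phi^\perp(x):=\phi(\bar x)^{-1}$. Bajpai and Cavicchi formulate the prediction as follows (the terminology is recalled in Subsection~\ref{hodge}).

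\begin{conji}[{\cite[Conj.~1]{BC}}]\label{conj}
Suppose that $\phi$ has odd weight $w$, that $\phi^\perp=\phi|\cdot|_{\BI_F}^{w}$, and that the sign $\epsilon(\phi)$ of its functional equation is $-1$. Then $\Ext^1_{\MHS_{\Qbar}}(\one,H_\phi(\frac{w+1}{2}))$ contains a non-trivial extension of geometric origin.
\end{conji}

Our first purpose is to give a short proof of their main result, \cite[Thm.~1]{BC}.

\begin{thmi}[Corollary~\ref{maincoro}]\label{mainthm}
Let $k\geq1$ and let $\phi$ have infinity type $(k,-k-3)$ or $(-k-3,k)$. Suppose that $\phi^\perp=\phi|\cdot|_{\BI_F}^{-3}$ and $\epsilon(\phi)=-1$. Then there is an extension of geometric origin
\[
E_\phi\in\Ext^1_{\MHS_{\Qbar}}(\one,H_\phi(-1)).
\]
\end{thmi}

As worded, this statement does not exclude the split extension. Its point in \cite{BC} is to supply a candidate for Conjecture~\ref{conj}, and a new proof is of interest only if it does the same. Our second purpose is to show that the candidates obtained here do settle the conjecture.

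\begin{thmi}[Corollary~\ref{nontriv}]\label{secondthm}
The construction proving Theorem~\ref{mainthm} yields infinitely many linearly independent extensions. Moreover, Conjecture~\ref{conj} is true, and its conclusion holds for every algebraic Hecke character of $F$ of odd weight.
\end{thmi}

\subsection{Ideas of the construction and of the proof of non-triviality}
The proof in \cite{BC} finds the two graded pieces of the extension in the cohomology of a Picard surface. One comes from Harder's determination of Eisenstein cohomology \cite{Har87}, combined with the degeneration of Hodge structures at the cusps. The other comes from Rogawski's description of the automorphic spectrum of unitary groups in three variables \cite{Rog90}.

We replace all this by the Eichler-Shimura isomorphism. Put $n=k+1$, and let $\mathbb V$ be the $n$-th symmetric power of the standard local system on a modular curve $Y$. For a point $y$ of $Y$, relative cohomology sits in an exact sequence
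\[
0\to\mathbb V_y\to H^1(Y,y;\mathbb V)\to H^1(Y,\mathbb V)\to0 .
\]
A theta series of $F$ provides a line of type $(n+1,0)$ on the right. If $y$ has complex multiplication by $F$, the left-hand term has a rank one quotient of type $(0,n)$. The resulting subquotient is, up to a twist, the extension of Theorem~\ref{mainthm}.

Its class lies in $\BC/F$ and is given by an Eichler integral at $y$, so that Theorem~\ref{secondthm} is an irrationality statement. To prove it, we take $y$ in the $p$-th Hecke orbit of a fixed CM point. Then $1/j(y)$ is smaller than $e^{-p}$, while its degree is $O(p)$ and its height is $O(\log p)$. These bounds suffice for an auxiliary function argument.

\subsection{Scope of the result}
The Hodge structure $H_\phi$ depends only on the infinity type of $\phi$, and the notion of geometric origin does not remember fields of definition. This is why the hypotheses on $\phi^\perp$ and $\epsilon(\phi)$ can be dropped. For the same reason, Theorem~\ref{secondthm} does not provide a non-zero cycle over $F$ on the motive of a given $\phi$, as the full Bloch-Beilinson conjectures would. Nor do we study the particular subquotients of the cohomology of Picard surfaces considered in \cite{BC}.

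\subsection{Related work}
Our construction is a version, in relative cohomology and without cycles, of the Abel-Jacobi image of the generalised Heegner cycles of Bertolini, Darmon and Prasanna \cite{BDP13}. The idea of applying these to theta series, in order to reach motives of Hecke characters, is also theirs \cite{BDP14}. Formula~\eqref{class} is the counterpart of \cite[Thm.~1]{BDLP21}. That paper, following Schoen \cite{Scho86}, proves that the cycles generate a group of infinite rank. Torsion is excluded there by \'etale cohomology, so the argument does not show that the extensions of rational Hodge structures are non-trivial. The use of translations to detect complex multiplication, in Section~\ref{theta}, goes back to Shimura \cite{Shi71b}.

Section~\ref{nonsplit} follows Siegel's method for $G$-functions (see \cite{Bom81,And89}), with a zero estimate in the style of Shidlovsky. Baldi, Binyamini and Urbanik \cite{BBU26} recently used $G$-functions to rule out unexpected Hodge classes at suitable points of bounded degree. Our points have unbounded degree, and the zero estimate turns this into an advantage.

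\subsection{Structure of the article}
Section~\ref{preli} fixes notation. In Section~\ref{theta} we find cusp forms whose cohomology class is defined over $F$, and in Section~\ref{ext} we construct the extensions and prove Theorem~\ref{mainthm}. Section~\ref{nonsplit} is needed only for Theorem~\ref{secondthm}.

\section{Preliminaries}\label{preli}

We collect here our conventions on Hodge structures and the classical facts about periods of cusp forms that we will use.

\subsection{Basic notations}
We fix $F\subset\Qbar\subset\BC$. The discriminant of $F$ is $-\Delta$, its quadratic character is $\chi$, and $\delta:=i\sqrt\Delta\in F$. We write $\FH$ for the upper half-plane, $q=e^{2\pi i\tau}$, and $a_m(g)$ for the Fourier coefficients of a modular form $g$. Unless stated otherwise, $n$ is a positive integer.

\subsection{Hodge structures with coefficients}\label{hodge}
For a number field $F'$, let $\MHS_{F'}$ be the category of mixed $\BQ$-Hodge structures with an action of $F'$. It is equivalent to the category so denoted in \cite[\S2.9]{BC} (cf.~\cite[2.1]{Del79}), and $\MHS_{\Qbar}$ is obtained by letting $F'$ grow.

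For $E$ in $\MHS_F$, the space $E\otimes_\BQ\BC$ is the direct sum of $E_\BC:=E\otimes_F\BC$ and of its complex conjugate. Let $U_{a,b}$ be the vector space $F$, with the Hodge structure for which $(U_{a,b})_\BC$ has type $(a,b)$. Types add under tensor product over $F$. If $\phi$ has infinity type $(a,b)$, then (\cite[Ch.~1]{Scha88}, \cite[\S3.1]{BC})
\begin{equation}\label{Hphi}
H_\phi(m)\simeq U_{a-m,b-m}\otimes_F\Qbar\qquad(m\in\BZ).
\end{equation}

As in \cite[\S3.2]{BC}, an object is \emph{of geometric origin} if it belongs to the Tannakian subcategory generated by the Hodge realizations of constructible motives over $F$. We only use that this class is stable under subquotients, tensor products and duals, and contains the relative cohomology of any pair of varieties over a finite extension of $F$. For the last point, regard the pair as a pair of $F$-varieties: its cohomology becomes the direct sum of the cohomologies of its conjugates.

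Consider an extension $0\to U_{a,b}\to E\to U_{a',b'}\to0$ with $a<a'$. Let $e_B\in E$ be a lift of $1$, and let $e_H$ be the unique lift of $1$ in $\Fil^{a'}E_\BC$. Following Carlson \cite{Car80}, put
\[
\cl(E):=e_H-e_B\in\BC/F .
\]
This invariant is $F$-linear in the extension class, and is unchanged by tensoring with any $U_{c,d}$. With coefficients in $F'\supset F$, the same recipe gives an $F'$-linear invariant in $(\BC/F)\otimes_FF'$, equal to $\cl(E)\otimes1$ for $E\otimes_FF'$. Hence extensions whose invariants are linearly independent over $F$ are linearly independent in $\MHS_{\Qbar}$.

\subsection{Eichler integrals}\label{eichler}
For a subfield $R$ of $\BC$, let $V_R$ be the space of polynomials of degree $\leq n$ in $R[X]$. A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(R)$ acts on it by $(\gamma^{-1}P)(X)=(cX+d)^nP(\gamma X)$. For a congruence subgroup $\Gamma$ containing $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and a cusp form $g\in S_{n+2}(\Gamma)$, put
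\[
I_g(\tau):=\int_{i\infty}^{\tau}g(z)(X-z)^n\,dz\in V_\BC,\qquad
\tilde g(\tau):=\sum_{m\geq1}\frac{a_m(g)}{m^{n+1}}q^m .
\]
Termwise integration gives
\begin{equation}\label{evalI}
I_g(\tau)\big|_{X=\tau}=\frac{n!}{(2\pi i)^{n+1}}\,\tilde g(\tau).
\end{equation}
The integrand is $\Gamma$-equivariant, so that
\begin{equation}\label{cocycle}
I_g(\gamma\tau)=\gamma I_g(\tau)+c_g(\gamma)\qquad(\gamma\in\Gamma)
\end{equation}
for a cocycle $c_g\in Z^1(\Gamma,V_\BC)$ independent of $\tau$. Denote its class by $[g]$. The Eichler-Shimura theorem \cite[Ch.~8]{Shi71a} says that $(g,g_1)\mapsto[g]+\overline{[g_1]}$ is a bijection from $S_{n+2}(\Gamma)^2$ onto interior cohomology $H^1_!(\Gamma,V_\BC)$, and that the Hecke operators on cusp forms are induced by operators on $H^1_!(\Gamma,V_\BQ)$.

\section{Holomorphic classes in interior cohomology}\label{theta}

The aim of this section is to find the first piece of our extensions, a line of type $(n+1,0)$ defined over $F$. Here and in Section~\ref{ext} we take
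\[
\Gamma:=\Gamma_0(\Delta^3)\cap\Gamma_1(\Delta).
\]
Its elements have trace congruent to $2$ modulo $\Delta^2\geq9$, so it is torsion-free. Define
\[
\CS_F:=\{g\in S_{n+2}(\Gamma)\mid[g]\in H^1(\Gamma,V_F)\},\qquad
f:=\sum_{\alpha\in1+\Delta\CO_F}\alpha^{n+1}q^{\alpha\bar\alpha}\in q+q^2\BZ[[q]].
\]

\begin{prop}\label{rational}
The series $f$ is a $\BC$-linear combination of elements of $\CS_F$. In particular, $\CS_F\neq0$.
\end{prop}

\begin{proof}
The only unit of $\CO_F$ congruent to $1$ modulo $\Delta$ is $1$. Hence there are characters $\psi$ of the group of ideals prime to $\Delta$ such that $\psi((\alpha))=\alpha^{n+1}$ for $\alpha\equiv1\bmod\Delta$, and $f$ is the average of their theta series $\sum_{\mathfrak a}\psi(\mathfrak a)q^{N\mathfrak a}$. By Hecke's theorem \cite[Lem.~3]{Shi71b}, each of these is a cuspidal eigenform of weight $n+2$, level $\Delta^3$ and character $d\mapsto\chi(d)\psi((d))d^{-n-1}$. Therefore $f\in S_{n+2}(\Gamma)$, and $T_pf=0$ for every prime $p$ inert in $F$.

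The matrix $u=\left(\begin{smallmatrix}1&1/\Delta\\0&1\end{smallmatrix}\right)$ normalizes $\Gamma$. Thus $\rho:=\sum_{a\bmod\Delta}\chi(a)u^a$ acts compatibly on $H^1_!(\Gamma,V_\BQ)$ and on cusp forms. By the evaluation of the Gauss sum, it multiplies the $m$-th Fourier coefficient by $\chi(m)\delta$. In particular, $\rho f=\delta f$. Put
\[
W:=\{x\in H^1_!(\Gamma,V_F)\mid \rho x=\delta x,\ \ T_px=0\text{ for all inert }p\}.
\]
The space $W\otimes_F\BC$ is defined by the same equations, so it contains $[f]$. It remains to see that all its elements are classes of holomorphic forms.

Let $[g]+\overline{[g_1]}$ be such an element. Since $\rho$ and $T_p$ are real, we have $\rho g_1=-\delta g_1$ and $T_pg_1=0$ for inert $p$. By the first equation, $a_m(g_1)=0$ unless $\chi(m)=-1$, in which case some inert prime $p$ divides $m$ to an odd order. But the kernel of $T_p$ is stable under the diamond operator $\langle p\rangle$, and its elements satisfy
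\[
a_{pm}(g_1)=-p^{n+1}a_{m/p}(\langle p\rangle g_1),
\]
where the right-hand side is $0$ if $p\nmid m$. By induction, their coefficients vanish at all indices of odd $p$-adic valuation. Hence $g_1=0$.
\end{proof}

\section{Extensions associated to CM points}\label{ext}

We now combine a form in $\CS_F$ with a CM point and prove Theorem~\ref{mainthm}.

\subsection{Cohomology relative to a fibre}
Let $\CA\to Y=\Gamma\backslash\FH$ be the universal elliptic curve, with fibres $A_z=\BC/(\BZ+\BZ z)$, and let $\CA^n$ be its $n$-th fibre power. Fix $\tau\in F\cap\FH$, with image $y\in Y$. As $j(\tau)$ is algebraic, the pair $(\CA^n,A_\tau^n)$ is defined over a number field.

We identify the local system $\mathbb V$ with fibres $\Sym^nH^1(A_z,\BQ)$ with the $\Gamma$-module $V_\BQ$, in such a way that the standard differential $du$ of $A_z$ corresponds to $X-z$. The Hodge structure $\mathbb V_y$ is then $V_\BQ$, with $(X-\tau)^a(X-\bar\tau)^{n-a}$ of type $(a,n-a)$.

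\begin{lemma}\label{relative}
There is an exact sequence of mixed Hodge structures of geometric origin
\begin{equation}\label{relseq}
0\to\mathbb V_y\xrightarrow{\ \partial\ }Z^1(\Gamma,V_\BQ)\to H^1(\Gamma,V_\BQ)\to0,
\end{equation}
where $(\partial P)(\gamma)=\gamma P-P$. For $g\in S_{n+2}(\Gamma)$, the class $[g]$ has weight $n+1$ and type $(n+1,0)$, and the cocycle $c_g+\partial I_g(\tau)$ lies in $\Fil^{n+1}$.
\end{lemma}

\begin{proof}
As in \cite{Scho90}, let $\{\pm1\}^n\rtimes\mathfrak S_n$ act on $\CA^n$, and let $\varepsilon$ be the character given by the product on $\{\pm1\}^n$ and the sign on $\mathfrak S_n$. By the K\"unneth formula, the $\varepsilon$-part of the cohomology of the fibres is $\mathbb V$, in degree $n$. The Leray spectral sequence gives
\[
H^{n+1}(\CA^n,A_\tau^n;\BQ)^\varepsilon=H^1(Y,y;\mathbb V)=Z^1(\Gamma,V_\BQ);
\]
for the last equality, retract $Y$ onto a bouquet of circles at $y$. Since $V_\BQ^\Gamma=0$, the $\varepsilon$-part of the long exact sequence of the pair is \eqref{relseq}. It is a sequence of mixed Hodge structures by \cite[8.3]{Del74}.

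Because $g$ is cuspidal, the form $g(z)\,dz\wedge du_1\wedge\dots\wedge du_n$ on $\CA^n$ is square integrable, and so extends holomorphically to a smooth compactification. This gives the weight and type of $[g]$. The form vanishes on the $n$-dimensional fibre $A_\tau^n$, so it defines a class in $\Fil^{n+1}$ of relative cohomology. Integrating along the fibres, we see that this class is the cocycle
\[
\gamma\mapsto\int_\tau^{\gamma\tau}g(z)(X-z)^n\,dz=I_g(\gamma\tau)-I_g(\tau),
\]
which is $c_g+\partial I_g(\tau)$ by \eqref{cocycle}.
\end{proof}

\subsection{Construction of the extensions}

\begin{thm}\label{construction}
Let $g\in\CS_F$ be non-zero. Every $\tau\in F\cap\FH$ provides an extension of geometric origin
\[
0\to U_{-n-1,n}\to E(g,\tau)\to\one\to0
\]
in $\MHS_F$. There is a polynomial $P_g\in V_\BC$, independent of $\tau$, such that
\begin{equation}\label{class}
\cl(E(g,\tau))=\frac{n!}{(2\pi i)^{n+1}}\,\tilde g(\tau)+P_g(\tau)\quad\text{in }\BC/F .
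\end{equation}
\end{thm}

\begin{proof}
Tensor \eqref{relseq} with $F$. The line $F[g]$ is a subobject of the right-hand term, isomorphic to $U_{n+1,0}$. Since $\tau\in F$, evaluation at $X=\tau$ maps $V_F$ onto $F$. It kills $(X-\tau)^a(X-\bar\tau)^{n-a}$ for $a>0$, so it is a morphism of Hodge structures from $\mathbb V_y\otimes F$ onto $U_{0,n}$. Pullback and pushout give a subquotient
\[
0\to U_{0,n}\to E\to U_{n+1,0}\to0 .
\]
We define $E(g,\tau)$ as the tensor product of $E$ with the dual of its quotient $U_{n+1,0}$. It is of geometric origin because $E$ is.

Choose $c\in Z^1(\Gamma,V_F)$ representing $[g]$, and write $c_g-c=\partial P_g$. We may take for $e_B$ the image of $c$, and by Lemma~\ref{relative}, $e_H$ is the image of $c_g+\partial I_g(\tau)$. Their difference is the value at $X=\tau$ of $I_g(\tau)+P_g$. Now apply \eqref{evalI}.
\end{proof}

\begin{coro}\label{maincoro}
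Let $\phi$ have infinity type $(a,b)$ with $|a-b|=2n+1\geq3$, and put $w=a+b$. Every pair $(g,\tau)$ as above provides an extension of geometric origin
\[
E_\phi(g,\tau)\in\Ext^1_{\MHS_{\Qbar}}\big(\one,H_\phi(\tfrac{w+1}{2})\big).
\]
Theorem~\ref{mainthm} is the case $w=-3$, $n=k+1$.
\end{coro}

\begin{proof}
By \eqref{Hphi}, $H_\phi(\frac{w+1}2)$ is obtained by extension of scalars from $U_{-n-1,n}$ or from $U_{n,-n-1}$. In the first case, take $E(g,\tau)\otimes_F\Qbar$. In the second, first compose the action of $F$ with complex conjugation. This exchanges $U_{-n-1,n}$ and $U_{n,-n-1}$. It preserves geometric origin, since it does not change the isomorphism class of $H\otimes_\BQ F$ for a mixed $\BQ$-Hodge structure $H$.
\end{proof}

\section{Non-triviality of the extensions}\label{nonsplit}

By \eqref{class}, to prove Theorem~\ref{secondthm} we have to produce linearly independent values of an Eichler integral. The aim of this section is the following statement, from which Theorem~\ref{secondthm} is deduced in Subsection~\ref{conclusion}.

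\begin{thm}\label{irrat}
Let $f_1,\dots,f_m\in S_{n+2}(\Gamma_1(N))$ be linearly independent forms with integer Fourier coefficients. For every large enough prime $p$, the numbers $\tilde f_1(p\delta),\dots,\tilde f_m(p\delta)$ span a $\BQ$-vector space of dimension at least $m-4$.
\end{thm}

\subsection{The setup}
The prime $p$ is always assumed large. Constants implied by $O(\cdot)$ and $\ll$ depend only on $F$, $n$, $N$ and the $f_i$. Those implied by $O_p(\cdot)$ may also depend on $p$, and on the forms $g_i$ chosen in Subsection~\ref{auxiliary}, but never on the integers $D$ and $T$ below.

For a finite family $(x_i)$ of algebraic numbers, $h((x_i))$ is the absolute logarithmic height of the projective point with coordinates $1$ and the $x_i$. Liouville's inequality says that $\log|x|\geq-[\BQ(x):\BQ]\,h(x)$ for $x\neq0$. We also use Chebyshev's bound $\lcm(1,\dots,M)=e^{O(M)}$.

Put $t:=1/j=q-744q^2+\cdots$, so that $\BZ[[t]]=\BZ[[q]]$. Fix $r<1$ such that $q$ is an injective holomorphic function of $t$, with $|q|<1$, near the disc $|t|\leq r$. All derivatives and Taylor coefficients are taken with respect to $t$. On meromorphic functions on $\FH$, the operator $d/dt$ commutes with composition by elements of $\SL_2(\BZ)$.

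Let $\tau_0:=p\delta$, $t_0:=t(\tau_0)$ and $d_0:=[\BQ(t_0):\BQ]$. Then
\begin{equation}\label{point}
0<|t_0|\leq e^{-p},\qquad h(t_0)\ll\log p,\qquad p/\log p\ll d_0\ll p .
\end{equation}
The first bound follows from the $q$-expansion. The curves $A_\delta$ and $A_{\tau_0}$ are $p$-isogenous, so the modular equation gives $d_0\ll p$. The heights of the $j$-invariants of $p$-isogenous curves differ by at most $12\log p+O(1)$ \cite[Thm.~1.1]{Paz19}, which bounds $h(t_0)$. Finally, Liouville's inequality gives $d_0h(t_0)\geq p$.

Put $\ell(\tau):=2\pi i(\tau-\tau_0)$. For $g\in S_{n+2}(\Gamma_1(N))$, define
\begin{equation}\label{defG}
G_g(\tau):=2\pi i\int_{i\infty}^\tau g(z)\ell(z)^n\,dz
=\sum_{k=0}^n\frac{(-1)^kn!}{(n-k)!}\,\ell^{\,n-k}\sum_{\nu\geq1}\frac{a_\nu(g)}{\nu^{k+1}}q^\nu .
\end{equation}
Thus $G_g(\tau_0)=(-1)^nn!\,\tilde g(\tau_0)$, and $G_g(\tau)=(-1)^n(2\pi i)^{n+1}I_g(\tau)|_{X=\tau_0}$.

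\subsection{Three lemmas}

\begin{lemma}\label{indep}
The functions $G_{f_1},\dots,G_{f_m}$ are algebraically independent over $\BC(t)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Zariski closure of the image of
\[
\Gamma_1(N)\to V_\BC^m\rtimes\SL_2(\BC),\qquad\gamma\mapsto\big((c_{f_i}(\gamma))_i,\gamma\big).
\]
It maps onto $\SL_2(\BC)$, so $\mathcal G\cap V_\BC^m$ is a subrepresentation of $V_\BC^m$. Suppose that it is a proper one. As $V_\BC$ is irreducible, it is killed by a non-zero map $(v_i)\mapsto\sum z_iv_i$ with $z_i\in\BC$. The corresponding image of $\mathcal G$ in $V_\BC\rtimes\SL_2(\BC)$ is isomorphic to $\SL_2(\BC)$, and by complete reducibility its affine action on $V_\BC$ has a fixed point. This means that $\sum z_i[f_i]=0$, contradicting the Eichler-Shimura theorem.

Hence $\mathcal G\supset V_\BC^m$. By \eqref{cocycle}, for each $\tau$ the points $(I_{f_i}(\gamma\tau))_i$, $\gamma\in\Gamma_1(N)$, are Zariski dense in $V_\BC^m$. So the points $(G_{f_i}(\gamma\tau))_i$ are Zariski dense in $\BC^m$. Since $t(\gamma\tau)=t(\tau)$, the lemma follows.
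\end{proof}

The next lemma uses a classical theorem of D.~and G.~Chudnovsky (\cite{CC85}, \cite[Ch.~VI]{And89}), in the following special case. Let $\varphi\in\BZ[[t]]$ converge near $0$ and satisfy a linear differential equation over $\BQ(t)$. Take such an equation of minimal order $s$, with coefficients in $\BZ[t]$ and leading coefficient $b$. Define $B_{k,l}\in\BQ[t]$ by requiring that every solution $y$ satisfy
\begin{equation}\label{galochkin}
b^k\,\frac{y^{(k)}}{k!}=\sum_{l<s}B_{k,l}\,y^{(l)} .
\end{equation}
Then the $B_{k,l}$ with $k\leq T$ have a common denominator growing at most exponentially with $T$.

\begin{lemma}\label{taylor}\leavevmode
\begin{enumerate}
\item The $G_{f_i}$ are among the entries of a column vector $Z$ satisfying $bZ'=BZ$, where $b\in\BZ[t]\setminus\{0\}$ and $B\in M_e(\BZ[t])$, as well as the size $e$, do not depend on $p$.
\item There are $\kappa\in\BC^\times$ and a number field $K\ni t_0$ of degree $O(p)$ with the following property. For every $T$, the Taylor coefficients at $t_0$ of orders $1,\dots,T$ of the functions $G_{f_i}/\kappa$ lie in $K$, and form a family of height $O(T\log p)+O_p(1)$.
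\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\vartheta:=q\,dt/dq$ and $\varphi_i:=f_i/\vartheta\in\BZ[[t]]$, so that $G_{f_i}'=\varphi_i\ell^n$. The function $\varphi_i$ is a meromorphic modular form of weight $n$. It therefore satisfies a linear differential equation in $t$ whose coefficients are algebraic functions \cite[Prop.~21]{Zag08}, hence one over $\BC(t)$, hence one over $\BQ(t)$. Take the latter of minimal order $s_i$. It is also satisfied by $\varphi_i(\tau/(cN\tau+1))=(cN\tau+1)^n\varphi_i(\tau)$ for all $c\in\BZ$, and so by $\varphi_i\ell^n$, which is a linear combination of these. Take for $Z$ the vector of all the $G_{f_i}^{(l)}$ with $0\leq l\leq s_i$.

(2) Under $(\tau,z)\mapsto(\gamma\tau,\gamma z)$, with $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma_1(N)$, the function $\varphi_i(\tau)(2\pi i(\tau-z))^n$ is multiplied by $(cz+d)^{-n}$. Differentiate it $k$ times with respect to $t(\tau)$, and then set $\tau=z$. The result $\psi_{i,k}(z)$ is a meromorphic modular form of weight $-n$. It has a rational $q$-expansion, being a polynomial over $\BZ$ in $\varphi_i$, $1/\vartheta$ and their derivatives. Thus $\varphi_1\psi_{i,k}$ lies in the field $\mathcal F$ of modular functions for $\Gamma_1(N)$ with rational $q$-expansion.

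The field $\mathcal F$ is finite over $\BQ(t)$, because elements of $\BQ((t))$ that are linearly dependent over $\BC(t)$ are so over $\BQ(t)$. Its residue field $K$ at $\tau_0$ therefore has degree at most $[\mathcal F:\BQ(t)]\,d_0\ll p$. For large $p$ we have $\varphi_1(\tau_0)\neq0$. With $\kappa:=1/\varphi_1(\tau_0)$, we get
\[
G_{f_i}^{(k+1)}(t_0)/\kappa=(\varphi_1\psi_{i,k})(\tau_0)\in K .
\]

To bound heights, apply \eqref{galochkin} to the equation of $\varphi_i$ and its solution $y=G_{f_i}'/\kappa$. We may assume that its leading coefficient is the $b$ of (1), and $b(t_0)\neq0$ for large $p$. The row vectors $B_k=(B_{k,l})_l$ satisfy $(k+1)B_{k+1}=bB_k'-kb'B_k+B_kC$ for a fixed matrix $C$ over $\BZ[t]$. So they have degree $O(k)$ and coefficients of size $e^{O(k)}$. The Taylor coefficient of order $k+1$ of $G_{f_i}/\kappa$ is $y^{(k)}(t_0)/(k+1)!$. Multiply all the coefficients of orders $1,\dots,T$ by $b(t_0)^T$, by $\lcm(1,\dots,T)$ and by the denominators in the Chudnovsky theorem. They become linear forms in the numbers $G_{f_i}^{(l)}(t_0)/\kappa$, $1\leq l\leq s_i$, which do not depend on $T$. The coefficients of these forms, and the multiplier itself, are values at $t_0$ of polynomials over $\BZ$ with degree $O(T)$ and coefficients $e^{O(T)}$. The height is therefore $O(T)(1+h(t_0))+O_p(1)$, and we conclude by \eqref{point}.
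\end{proof}

From now on, we put
\[
L:=\lceil(\log p)^2\rceil .
\]

\begin{lemma}\label{zero}
Let $\Phi$ be a non-zero homogeneous polynomial of degree $L$ in the $G_{f_i}$, whose coefficients lie in $\BQ[t]$ and have degree at most $D$. If $D$ is large in terms of $p$, then the order of vanishing $T$ of $\Phi$ at $t_0$ is at most $D/L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{indep}, $\Phi$ is not the zero function. Let $Z_L$ be the column of monomials of degree $L$ in the entries of $Z$. It has $\mu\leq(L+1)^e$ entries, and $bZ_L'=B^{[L]}Z_L$ for a matrix $B^{[L]}$ over $\BZ[t]$. For a row vector $v\in\BQ(t)^\mu$ put $\nabla v:=bv'+vB^{[L]}$, so that $b(vZ_L)'=(\nabla v)Z_L$. Write $\Phi=v_0Z_L$, with $v_0\in\BQ[t]^\mu$ of degree at most $D$, and put $v_k:=\nabla^kv_0$. Let $s\leq\mu$ be maximal such that $v_0,\dots,v_{s-1}$ are linearly independent over $\BQ(t)$. Their span $\mathcal N$ is stable under $\nabla$.

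Let $\CO\subset\BQ(t)$ be the discrete valuation ring of functions regular at $t_0$, and let $w_1,\dots,w_s$ be a basis of $\mathcal N\cap\CO^\mu$. Since $b(t_0)\neq0$, the column $y:=(w_iZ_L)_i$ satisfies a linear differential system without singularity at $t_0$. It is not identically zero, because $\Phi\neq0$. Hence $y(t_0)\neq0$.

Write $(v_k)_{k<s}=Q\cdot(w_i)_i$ with $Q\in M_s(\CO)$. The entries of $Qy$ are the functions $(b\,d/dt)^k\Phi$ for $k<s$, which vanish at $t_0$ to order at least $T-\mu$. By Cramer's rule, so does $\det Q$, and hence so does every $s\times s$ minor of $(v_k)_{k<s}$. One of these minors is a non-zero polynomial in $\BQ[t]$, of degree at most $\mu D+O_p(1)$. It vanishes to the same order at all $d_0$ conjugates of $t_0$. Therefore
\[
T\leq\mu D/d_0+O_p(1).
\]
By \eqref{point}, $\mu/d_0\leq1/(2L)$ for large $p$, and the lemma follows.
\end{proof}

\subsection{The auxiliary function}\label{auxiliary}

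\begin{proof}[Proof of Theorem~\ref{irrat}]
Suppose that the conclusion fails for $p$. Then there are five linearly independent $\BZ$-linear combinations $g_1,\dots,g_5$ of the $f_i$ such that
\begin{equation}\label{vanish}
G_{g_1}(\tau_0)=\dots=G_{g_5}(\tau_0)=0 .
\end{equation}
Let $D$ be an integer, large in terms of $p$ and the $g_i$, so that any term $O_p(\log D)$ may be counted as $O(D)$. Put $M:=LD$, and consider
\[
\Phi:=\sum_{\alpha_1+\dots+\alpha_5=L}P_\alpha(t)\,G_{g_1}^{\alpha_1}\cdots G_{g_5}^{\alpha_5}
=\sum_{k=0}^{nL}\Phi_k(t)\,\ell^k ,
\]
where the $P_\alpha\in\BZ[t]$ have degree less than $D$. The series $\Phi_k\in\BQ[[t]]$ are obtained by substituting \eqref{defG}, and are holomorphic on $|t|\leq r$.

\smallskip
\emph{Choice of the $P_\alpha$.} We require every $\Phi_k$ to vanish to order at least $M$ at $t=0$. This is a system of $(nL+1)M\ll L^2D$ linear equations in $\binom{L+4}{4}D\geq L^4D/24$ unknowns. Its coefficients are $O_p(r^{-M})$ by Cauchy's inequality, and by \eqref{defG} their denominators divide $\lcm(1,\dots,M)^{(n+1)L}$. After clearing denominators, they are integers of size $e^{O(L^2D)}$.

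By Siegel's lemma \cite[Lem.~2.9.1]{BG06}, a system of $\nu$ homogeneous equations in $\nu'>\nu$ unknowns, with integer coefficients bounded by $C\geq1$, has a non-zero integer solution bounded by $(\nu'C)^{\nu/(\nu'-\nu)}$. Here the exponent is $O(L^{-2})$. So we may choose the $P_\alpha$, not all zero, with coefficients of size $e^{O(D)}$.

By Lemma~\ref{zero}, $\Phi$ vanishes at $t_0$ to an order $T\leq D/L$. Put
\[
\xi:=\kappa^{-L}\,\Phi^{(T)}(t_0)/T!\neq0 .
\]

\smallskip
\emph{Upper bound.} On $|t|\leq r$ we have $|\Phi_k|\leq e^{O(D)}$, and hence $|\Phi_k(t)|\leq e^{O(D)}(|t|/r)^M$ by the Schwarz lemma. On the disc $|t-t_0|\leq|t_0|/2$, the function $\ell$ is holomorphic and $O_p(1)$. Cauchy's inequality on this disc gives
\begin{equation}\label{upper}
\log|\xi|\leq(M-T)\log|t_0|+O(M)\leq-\tfrac12\,pLD+O(LD).
\end{equation}

\smallskip
\emph{Lower bound.} The number $\xi$ is a sum of $O_p(D^L)$ terms. Each is the product of one Taylor coefficient at $t_0$ of some $P_\alpha$ with $L$ Taylor coefficients, of order at most $T$, of the functions $G_{g_i}/\kappa$. The Taylor coefficients of the $P_\alpha$ lie in $\BQ(t_0)$ and form a family of height $O(D)+Dh(t_0)\ll D\log p$. Those of the $G_{g_i}/\kappa$ vanish in order $0$, by \eqref{vanish}. So by Lemma~\ref{taylor} they all lie in $K$, and up to order $T$ they form a family of height $O(T\log p)+O_p(1)$. Therefore $\xi\in K$ and
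\[
h(\xi)\ll D\log p+LT\log p\ll D\log p .
\]
As $[K:\BQ]\ll p$, Liouville's inequality gives $-\log|\xi|\ll pD\log p$.

\smallskip
Comparison with \eqref{upper} yields $L\ll\log p$, with a constant independent of $p$ and of the $g_i$. This is false for large $p$.
\end{proof}

\subsection{Application to Hecke characters}\label{conclusion}

\begin{coro}\label{nontriv}
Let $\phi$ be an algebraic Hecke character of $F$, of infinity type $(a,b)$ and odd weight $w=a+b$. Then $\Ext^1_{\MHS_{\Qbar}}(\one,H_\phi(\frac{w+1}{2}))$ contains a non-trivial extension of geometric origin. If $|a-b|=2n+1\geq3$, there is a non-zero $g\in\CS_F$ such that the extensions $E_\phi(g,\nu\delta)$, for $\nu=1,2,\dots$, span an infinite-dimensional subspace.
\end{coro}

\begin{proof}
Suppose first that $|a-b|=2n+1\geq3$, and let $f$ be the theta series of Section~\ref{theta}. The forms $f_\nu(z):=f(\nu z)=q^\nu+\cdots$, for $1\leq\nu\leq m$, satisfy the hypotheses of Theorem~\ref{irrat} with $N=m!\,\Delta^3$, and $\tilde f_\nu(\tau)=\nu^{-n-1}\tilde f(\nu\tau)$. Since $m$ is arbitrary, the numbers $\tilde f(\nu\delta)$, $\nu\geq1$, span an infinite-dimensional $\BQ$-vector space. By Proposition~\ref{rational}, the same holds for the numbers $\tilde g(\nu\delta)$, for some $g\in\CS_F$. The numbers $P_g(\nu\delta)$ stay in the finite-dimensional $F$-span of the coefficients of $P_g$. So the invariants \eqref{class} span an infinite-dimensional subspace of $\BC/F$, and we conclude by Subsection~\ref{hodge}.

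If $|a-b|=1$, we are in the classical situation recalled in the introduction. Let $A$ be a model of $\BC/\CO_F$ over $\Qbar$, so that $H_1(A,\BQ)=U_{-1,0}$, and let $P\in A(\Qbar)$ have infinite order. Tensor $H_1(A,\{O,P\};\BQ)$ with $F$, and push out along the multiplication map $U_{-1,0}\otimes_\BQ F\to U_{-1,0}$. The resulting extension of $\one$ by $U_{-1,0}$ has invariant $\pm P\neq0$ in $A(\BC)\otimes\BQ=\BC/F$. Conjugating the action of $F$ gives the case of $U_{0,-1}$.
\end{proof}

\end{document}
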